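\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\kk}{\Bbbk}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\br}{\mathrm{br}}
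\newcommand{\ra}{\mathsf{ra}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Vect}{\mathsf{Vec}}
\newcommand{\tr}{\triangleright}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Rex}{Rex}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\BrPic}{BrPic}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\FPdim}{FPdim}

\title[Moduli of Lagrangian algebras and module categories]
{Projective Moduli of Lagrangian Algebras and Exact Module Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
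Let $\C$ be a finite tensor category over an algebraically closed field.
Yadav and Shimizu matched the indecomposable exact $\C$-module categories
with the Lagrangian algebras in $\Z(\C)$. We extend this bijection of sets to
flat families over an arbitrary base of finite type, where it holds \'etale
locally, and we prove that the two moduli problems share a coarse moduli space
which is a projective scheme. More generally, the simple commutative algebras
in any braided finite tensor category have a projective moduli space. The
Brauer--Picard group acts algebraically, and we deduce that $\C$ is Morita
equivalent to a category whose outer tensor autoequivalences contain a Borel
subgroup of the Brauer--Picard group. Finally, we compactify the Picard group
of a small quantum group by a divisor of non-invertible module categories.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

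\section{Introduction}
\label{sec:introduction}

Let $\C$ be a finite tensor category over an algebraically closed field $\kk$.
Each indecomposable exact $\C$-module category $\M$ determines a commutative
algebra $\bbA_{\M}$ in the Drinfeld center $\Z(\C)$, its adjoint algebra.
Yadav and Shimizu proved that $\M\mapsto\bbA_{\M}$ is a bijection from
equivalence classes of such module categories to isomorphism classes of
Lagrangian algebras \cite[Theorem~A]{YS26}. Their proof builds on work of
Ostrik and Utiralova \cite{OU26} and of Coulembier, Stroi\'nski and Zorman
\cite{CSZ25}. The case of fusion categories in characteristic zero is due to
Davydov, M\"uger, Nikshych and Ostrik \cite[Proposition~4.8]{DMNO13}.

In that case both sets are finite, and a bijection is all one can ask for.
Without semisimplicity, module categories depend on continuous parameters,
and the examples suggest a geometry that a bijection does not see. For a Taft
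algebra there are one-parameter families of semisimple module categories, and
finitely many non-semisimple ones which look like their points at infinity
\cite[\S4]{EO04}. Bontea and Nikshych found a classical Lagrangian
Grassmannian among the subcategories of a center \cite{BN15}. Meir showed that
in characteristic zero the cocycle deformations of a finite-dimensional Hopf
algebra, that is, the fiber functors on its comodules, form an affine variety
\cite{Mei20}. Faitg, Gainutdinov, Schweigert and Willprecht described the
infinitesimal deformations of a module associator in terms of the adjoint
algebra \cite{FGSW26}.

\smallskip
\noindent\textbf{Question.} \emph{Does the correspondence between module
categories and Lagrangian algebras hold in families? Is there a moduli space,
and is it complete?}
\smallskip

We answer all three parts positively, for every $\C$ and in every
characteristic.

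\subsection{Lagrangian algebras and module categories in families}
Let $R$ be a finitely generated commutative $\kk$-algebra, not necessarily
reduced. An \emph{exact family} over $R$ is a flat $R$-linear family of
$\C$-module categories with indecomposable exact fibers
(Definition~\ref{def:family}). The underlying abelian category of the fiber
is allowed to vary, and so is its number of simple objects.

\begin{introthm}\label{thm:A}
Let $\C$ be a finite tensor category and $R$ a finitely generated commutative
$\kk$-algebra.
\begin{enumerate}
\item The adjoint algebra $\bbA_{\M}$ of an exact family $\M$ over $R$ is a
  flat family of Lagrangian algebras in $\Z(\C)$. Its formation commutes with
  base change.
\item Every flat family of Lagrangian algebras over $R$ is, \'etale locally
  on $\Spec R$, the adjoint algebra of an exact family.
\item For exact families $\M$ and $\N$, every algebra isomorphism
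  $\bbA_{\M}\to\bbA_{\N}$ is induced \'etale locally by an equivalence
  $\M\to\N$. Two equivalences over $R$ that induce the same isomorphism differ
  by tensoring with an invertible $R$-module.
\end{enumerate}
\end{introthm}

The case $R=\kk$ is \cite[Theorem~A(a)]{YS26} together with its refinement to
morphisms \cite[Lemma~4.13]{YS26}. The localization in~(c) cannot be dropped.
For $\C=\Vect$, every Azumaya $R$-algebra defines an exact family with adjoint
algebra $R$, and the family is trivial only if the Brauer class is.

\subsection{The moduli space}
Our second main result turns the two sets of \cite[Theorem~A]{YS26} into the
points of one projective scheme.

\begin{introthm}\label{thm:B}
Let $\C$ be a finite tensor category.
\begin{enumerate}
\item There is a projective $\kk$-scheme $\bbX_{\C}$ which is a coarse moduli
  space both for indecomposable exact $\C$-module categories and for
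  Lagrangian algebras in $\Z(\C)$. The two interpretations are related by
  $\M\mapsto\bbA_{\M}$.
\item The unimodular module categories form a closed subset of $\bbX_{\C}$,
  and the fiber functors form an open subset.
\end{enumerate}
\end{introthm}

Thus there are only finitely many deformation classes of indecomposable exact
module categories. Moreover, an exact family over a smooth affine curve has a
well-defined limit at each point at infinity, and this limit is again
indecomposable and exact. Part~(b) shows that exact module categories
compactify the set of fiber functors studied by Meir. Projectivity comes from
a statement that does not involve centers.

\begin{introthm}\label{thm:C}
The simple commutative algebras in a braided finite tensor category $\B$ have
a coarse moduli space $\Com(\B)$, and $\Com(\B)$ is projective over $\kk$.
\end{introthm}

\subsection{The Brauer--Picard group}
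The group $\BrPic(\C)$ is isomorphic to $\Aut^{\br}_{\otimes}(\Z(\C))$
\cite[Theorem~B]{YS26}, which is an affine algebraic group
\cite[Proposition~3.1]{DEN18}. Its orbits on module categories correspond to
the tensor categories Morita equivalent to $\C$, and its stabilizers are their
groups $\Out_{\otimes}$ of outer tensor autoequivalences
\cite[Theorem~C]{YS26}. Projectivity forces some of these stabilizers to be
large.

\begin{introthm}\label{thm:D}
Let $\C$ be a finite tensor category.
\begin{enumerate}
\item The action of $\BrPic(\C)$ on $(\bbX_{\C})_{\red}$ is algebraic.
\item There is a finite tensor category $\D$, Morita equivalent to $\C$, such
  that $\Out_{\otimes}(\D)$ contains a Borel subgroup of $\BrPic(\D)$. If $\C$
  is unimodular, then $\D$ can be chosen unimodular.
\end{enumerate}
\end{introthm}

So, after one change of $\C$ within its Morita class, every invertible
bimodule category in the identity component of the Brauer--Picard group is
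conjugate to a twist of the regular one by a tensor autoequivalence.

\subsection{Picard groups and small quantum groups}
The infinitely many module categories of \cite[Theorem~E]{YS26} are all
invertible. Our last result shows that they degenerate to non-invertible ones.

\begin{introthm}\label{thm:E}
Let $\B$ be a factorizable braided finite tensor category with
$d=\dim\Aut^{\br}_{\otimes}(\B)>0$. Then $\Pic(\B)$ is a locally closed subset
of $\bbX_{\B}$ of dimension $d$, and its boundary is nonempty of pure
dimension $d-1$. This applies to $\B=\Rep(u_q(\fg))$, with $d=\dim\fg$, when
$\kk$ has characteristic zero, $\fg$ is simple, and the order $l>1$ of $q$ is
odd, prime to the determinant of the Cartan matrix, and prime to $3$ in
type~$G_2$.
\end{introthm}

A classical analogue is the variety of Lagrangian subalgebras of
$\fg\oplus\fg$, which contains the wonderful compactification of the adjoint
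group \cite{EL06}. We do not determine whether the closure of $\Pic(\B)$ is
built from that compactification.

\subsection{The method}
For Theorem~\ref{thm:C} we parametrize commutative algebras \emph{without
unit} by an affine scheme and apply King's form of the Hilbert--Mumford
criterion \cite{Kin94}. A destabilizing one-parameter subgroup is a
multiplicative filtration, and one exists exactly when the algebra has a
nonzero nilpotent ideal. By \cite{CSZ25}, the semistable points are therefore
the exact algebras, and all of them are stable. The quotient is projective
because, in the absence of a unit, the product can be scaled to zero. Meir's
construction \cite{Mei20} also uses invariant theory, but there all orbits are
closed and the quotient is affine.

For Theorem~\ref{thm:A}, the pointwise recipe of \cite[Remark~4.6]{YS26}
passes to a simple quotient in $\C$ of a Lagrangian algebra $L$. Such
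quotients need not deform with $L$. We use instead a simple algebra which is
\emph{projective} over $L$. Its underlying module lifts because it is
projective. Its product lifts because its Hochschild cohomology relative to
$L$ vanishes, as in the classical lifting of Azumaya algebras. The only input
from \cite[Theorem~A(a)]{YS26} is that the Lagrangian algebras over $\kk$ are
the adjoint algebras. Injectivity is proved again along the way.

\subsection{Organization}
\S\ref{sec:prelim} recalls the results we use and sets up flat families.
\S\ref{sec:module} constructs the adjoint algebra of a family of module
categories, and \S\ref{sec:lagrangian} completes the proof of
Theorem~\ref{thm:A}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in
\S\ref{sec:moduli}, and Theorems~\ref{thm:D} and~\ref{thm:E} in
\S\ref{sec:BrPic}.

\section{Preliminaries}
\label{sec:prelim}
We follow \cite{EGNO15} for terminology. As in \cite{YS26}, half-braidings are
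written $\sigma_X:Z\otimes X\to X\otimes Z$, and $\C^*_{\M}$ is the category
of right exact module endofunctors of $\M$ under reversed composition. We
often omit the forgetful functor $\Z(\C)\to\C$. Algebras are associative, and
unital unless stated otherwise. The letters $R$ and $R'$ denote finitely
generated commutative $\kk$-algebras. A \emph{point} is a closed point, and a
\emph{vector bundle} is a finitely generated projective module.

\subsection{Exact algebras and adjoint algebras}
For an algebra $A$ in $\C$, let $\C_A$ be the category of right $A$-modules.
The algebra is \emph{exact} if this module category is exact.

\begin{theorem}[{\cite[Theorem~7.1]{CSZ25}}]\label{thm:CSZ}
An algebra $A$ in a finite tensor category is exact if and only if it has no
nonzero nilpotent ideal, if and only if it is a finite product of simple
algebras. In particular, $\C_A$ is indecomposable exact if and only if $A$ is
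simple. \qed
\end{theorem}

Projective objects of $\C$ form a tensor ideal, and surjective tensor functors
preserve projective objects
\cite[Proposition~4.2.12 and Theorem~6.1.16]{EGNO15}. Let $\M$ be
indecomposable exact and $P$ a projective generator of $\C$. Then projective
objects of $\M$ are injective, and
\begin{equation}\label{eq:transitive}
  \Hom_{\M}(P\tr M,N)\neq0\qquad\text{for all nonzero }M,N\in\M;
\end{equation}
see \cite[\S\S7.6 and~7.10]{EGNO15}.

The functor $\Z(\C)\to\C^*_{\M}$, $Z\mapsto Z\tr(-)$, is a surjective tensor
functor. The \emph{adjoint algebra} $\bbA_{\M}$ is the image of the unit
object under its right adjoint \cite[\S4.1]{YS26}. A \emph{Lagrangian algebra}
in $\Z(\C)$ is a simple commutative algebra of Frobenius--Perron dimension
$\FPdim(\C)$. An algebra morphism between two Lagrangian algebras is injective
by simplicity, and so is an isomorphism.

\begin{theorem}[{\cite[Theorem~5.13]{OU26}, \cite[\S4.1, Theorems~4.4 and~4.5,
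Proposition~4.8]{YS26}}]\label{thm:pointwise}
Let $\C$ be a finite tensor category.
\begin{enumerate}
\item The algebra $\bbA_{\M}$ is Lagrangian for every indecomposable exact
  $\M$.
\item Every simple commutative algebra in $\Z(\C)$ embeds in some $\bbA_{\M}$.
  Hence every Lagrangian algebra is isomorphic to some $\bbA_{\M}$.
\item The category $\M$ is unimodular, meaning that $\C^*_{\M}$ is, if and
  only if $\bbA_{\M}\cong\bbA_{\M}^*$ as right $\bbA_{\M}$-modules. \qed
\end{enumerate}
\end{theorem}

\subsection{Families of objects}
\label{subsec:families}
From now on, $P$ is the direct sum of the indecomposable projective objects of
$\C$, one from each isomorphism class, and $\Lambda=\End(P)^{\mathrm{op}}$.
The functor $\omega=\Hom(P,-)$ identifies $\Ind\C$ with the category of
$\Lambda$-modules, and $\dim\omega X$ is the length of $X\in\C$.

Let $\C[R]$ be the category of objects of $\Ind\C$ with an action of $R$.
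Under $\omega$ it is the category of $\Lambda\otimes_{\kk}R$-modules. It is
monoidal under the tensor product over $R$, which we still write as $\otimes$,
and it is braided if $\C$ is. Explicitly,
\begin{equation}\label{eq:T}
  \omega(X\otimes Y)=T\otimes_{\Lambda\otimes\Lambda}(\omega X\otimes_R\omega Y),
  \qquad T=\omega(P\otimes P),
\end{equation}
compare \cite[\S3.1]{DEN18}. The right $\Lambda\otimes\Lambda$-module $T$ is
projective, because $\otimes:\C\boxtimes\C\to\C$ is exact
\cite[Proposition~1.11.2]{EGNO15}.

An object $X\in\C[R]$ is a (flat) \emph{family} if $\omega X$ is a vector
bundle over $R$. By \eqref{eq:T}, tensor products of families are families.
Base change $X\mapsto X\otimes_RR'$ is monoidal. For a point $s$ of $\Spec R$
it gives the \emph{fiber} $X_s\in\C$. By Nakayama's lemma, a morphism of
families is surjective, or invertible, if it is so on all fibers. We view
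$X\in\C$ as the constant family $X\otimes_{\kk}R$.

The half-braiding of an object of $\Z(\C)[R]$ extends by colimits to all of
$\C[R]$. The forgetful functor $\Z(\C)[R]\to\C[R]$ preserves families, since
the left adjoint of the exact functor $\Z(\C)\to\C$ preserves projectives.

To argue \emph{\'etale locally near $s$} is to replace $R$ by an \'etale
$R$-algebra with a point over $s$, which we again call $s$. We use two
standard facts from commutative algebra.
\begin{itemize}
\item[(V)] If $K^\bullet$ is a complex of vector bundles and
  $H^i(K^\bullet_s)=0$, then $H^i(K^\bullet)$ vanishes in a Zariski
  neighborhood of $s$.
\item[(I)] If $\Gamma$ is a finite $R$-algebra, possibly noncommutative, then
  every idempotent of $\Gamma_s$ lifts to $\Gamma$ \'etale locally near $s$.
\end{itemize}

\subsection{Families of algebras}
A \emph{family of algebras} is an algebra in $\C[R]$ whose underlying object
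is a family, and similarly for modules. Let $A$ and $A'$ be families of
algebras. The $A$-$A'$-bimodule $\Pi=A\otimes P\otimes A'$ satisfies
$\Hom(\Pi,Y)=\omega Y$. So it is a compact projective generator of the
category of bimodules, and $\End(\Pi)$ is a vector bundle. We call the direct
summands of finite sums of copies of $\Pi$ \emph{finite projective}. Taking
$A$ or $A'$ to be the unit, the next lemma also covers one-sided modules and
plain objects.

\begin{lemma}\label{lem:projective}
Let $Q$ and $Y$ be families of $A$-$A'$-bimodules, and suppose that every
fiber $Q_s$ is a projective $A_s$-$A'_s$-bimodule. Then $Q$ is finite
projective. Moreover, $\Hom(Q,Y)$ is a vector bundle, and its formation
commutes with base change.
\end{lemma}
\begin{proof}
The second assertion holds for $Q=\Pi$, hence for all finite projective $Q$.
For the first, note that the ring $\End(\Pi)$ is Noetherian. So there is a
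resolution $\Pi_\bullet\to Q$ by finite sums of copies of $\Pi$. Since $Q$ is
flat over $R$, the kernel $K$ of $\Pi_0\to Q$ is a family, and
$(\Pi_\bullet)_s$ is a projective resolution of $Q_s$. Thus
$\Hom(\Pi_\bullet,K)$ is a complex of vector bundles whose fibers have first
cohomology $\Ext^1(Q_s,K_s)=0$. By~(V) we get $\Ext^1(Q,K)=0$, and
$\Pi_0\to Q$ splits.
\end{proof}

\begin{lemma}\label{lem:open}
Let $A$ be a family in $\C[R]$ with an associative product $m$, and let $s$ be
a point such that $A_s$ has a unit.
\begin{enumerate}
\item The algebra $A$ has a unit over a Zariski neighborhood of $s$.
\item If $A_s$ is simple, then so is $A_t$ for all $t$ near $s$.
\item If $A_s$ is a product of two nonzero algebras, then no $A_t$ with $t$
  near $s$ is simple.
\end{enumerate}
\end{lemma}
Units are unique, so the local units in~(a) glue.
\begin{proof}
(a) For $X\in\C$ consider the complex
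\[
  0\to\Hom(X,A)\to\Hom(X\otimes A,A)\to\Hom(X\otimes A\otimes A,A)
\]
with maps $f\mapsto m(f\otimes\id)$ and
$g\mapsto m(g\otimes\id)-g(\id\otimes m)$. It is exact when the algebra has a
unit. For $X=P$, Lemma~\ref{lem:projective} shows that it consists of vector
bundles and that its fiber at $s$ is the same complex for $A_s$. By~(V), we
may shrink $\Spec R$ so that it is exact for $X=P$. Each term takes cokernels
in $X$ to kernels, so the complex is then exact for all $X$. Taking $X=\unit$
and $g=\id_A$ produces a left unit. The mirror argument produces a right unit,
and the two agree.

(b) By \eqref{eq:T}, the product is given by a map
$\mu:T\otimes_{\kk}\omega A\otimes_R\omega A\to\omega A$. A subspace
$I\subset\omega A_t$ is an ideal if and only if it contains $\Lambda I$,
$\mu(T\otimes I\otimes\omega A_t)$ and $\mu(T\otimes\omega A_t\otimes I)$.
These are closed conditions on the Grassmann bundles of $\omega A$, which are
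proper over $\Spec R$. Hence the points whose fiber has a nonzero proper ideal
form a closed set. Also $A_t\neq0$ near $s$.

(c) We may assume that $A$ is unital. As \'etale maps are open, we may argue
\'etale locally. Write $A_s=A_1\times A_2$. By~(I), there is a decomposition
$P\otimes A=Q_1\oplus Q_2$ of right $A$-modules with $(Q_i)_s=P\otimes A_i$.
By Lemma~\ref{lem:projective}, $\Hom_A(P\otimes Q_1,Q_2)$ is a vector bundle
that commutes with base change. Its fiber at $s$ is zero. So for $t$ near $s$
the modules $(Q_i)_t$ are nonzero, while
$\Hom_{A_t}(P\otimes(Q_1)_t,(Q_2)_t)=0$. By \eqref{eq:transitive} and
Theorem~\ref{thm:CSZ}, $A_t$ is not simple.
\end{proof}

\subsection{Geometric invariant theory}
Let $\GL(V)$ act faithfully and linearly on a finite-dimensional vector space
$W$. Let $Y\subset W$ be an invariant closed subscheme and $\delta$ a
character of $\GL(V)$. Write $\kk[Y]_j$ for the space of functions with
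$f(gy)=\delta(g)^jf(y)$. The \emph{semistable locus} $Y^{\sst}$ is the open
subscheme where some element of some $\kk[Y]_j$ with $j>0$ is nonzero. A
one-parameter subgroup $\lambda$ is \emph{admissible} for a point $y$ if
$\lim_{t\to0}\lambda(t)y$ exists.

\begin{theorem}[{\cite[Chapter~1 and its appendix]{MFK94},
\cite[\S2]{Kin94}}]\label{thm:GIT}
In this setting, the following hold.
\begin{enumerate}
\item The algebra $\kk[Y]_0$ is finitely generated, and its points correspond
  to the closed orbits in $Y$. The scheme
  $\overline Y=\Proj\bigoplus_{j\ge0}\kk[Y]_j$ is projective over
  $\Spec\kk[Y]_0$.
\item The map $\pi:Y^{\sst}\to\overline Y$ is surjective, and it is a
  categorical quotient over every open subset of $\overline Y$. It sends
  disjoint closed invariant subsets to disjoint closed subsets.
\item A point $y$ is semistable if and only if
  $\langle\delta,\lambda\rangle\ge0$ for all $\lambda$ admissible for $y$.
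\item Call $y$ \emph{stable} if $\langle\delta,\lambda\rangle>0$ for all
  nontrivial admissible $\lambda$. If all semistable points are stable, then
  the fibers of $\pi$ are the orbits. \qed
\end{enumerate}
\end{theorem}

\section{Module categories in families}
\label{sec:module}
In this section we define families of module categories, present them by
families of algebras, and prove Theorem~\ref{thm:A}(a).

\subsection{Exact families}

\begin{definition}\label{def:family}
A \emph{family of $\C$-module categories} over $R$ is an $R$-linear category
$\M$ with a left $\C$-action, subject to two conditions.
\begin{enumerate}
\item As an $R$-linear category, $\M$ is equivalent to the category of all
  modules over an $R$-algebra $\Gamma$ which is a vector bundle over $R$.
\item The action is $\kk$-linear and right exact in the variable from $\C$,
  and $R$-linear in the variable from $\M$.
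\end{enumerate}
The base change $\M[R']$ is the category of objects of $\M$ with a compatible
action of $R'$. The \emph{fiber} $\M_s$ consists of the objects of finite
length in $\M[R/s]$. The family is \emph{exact} if all its fibers are
indecomposable exact. An \emph{equivalence} of families is an $R$-linear
$\C$-module equivalence.
\end{definition}

By rigidity, each functor $X\tr(-)$ has adjoints of the same form on both
sides. Hence it preserves colimits and compact projective objects. The action
extends by colimits to an action of $\C[R]$. If $A$ is a family of algebras,
then $\C[R]_A$ is a family with fibers $\C_{A_s}$. The converse is proved as
in Ostrik's theorem \cite[\S7.10]{EGNO15}.

\begin{lemma}\label{lem:presentation}
Every family of $\C$-module categories is equivalent to $\C[R]_A$ for a family
of algebras $A$ whose fibers are projective objects of $\C$. It is exact if
and only if every $A_s$ is simple.
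\end{lemma}
\begin{proof}
Let $M_0\in\M$ correspond to the free module $\Gamma$, and let $H$ be right
adjoint to the functor $\C[R]\to\M$, $X\mapsto X\tr M_0$. Then
$\omega H(M)=\Hom_{\M}(P\tr M_0,M)$. The object $P\tr M_0$ is compact
projective and maps onto $M_0$. So $H$ is exact, faithful and cocontinuous,
and in particular monadic. The canonical map $X\otimes H(M)\to H(X\tr M)$ is
invertible for $X\in\C$ by rigidity, and so for all $X\in\C[R]$ by
cocontinuity. Therefore the monad is $(-)\otimes A$ with $A=H(M_0)$, and
$\M\simeq\C[R]_A$.

The $R$-module $\omega A=\Hom_{\M}(P\tr M_0,M_0)$ is a direct summand of some
$\Gamma^n$, so $A$ is a family. The right module $A$ corresponds to $M_0$, so
it is a direct summand of some $P^{\oplus n}\otimes A$. Hence each $A_s$ is
projective in $\C$. The last assertion is Theorem~\ref{thm:CSZ}.
\end{proof}

\subsection{The adjoint algebra}
\label{subsec:adjoint}
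We use Davydov's description of the adjoint algebra as a full center
\cite{Dav10}; see also \cite{FGSW26}. Let $\M=\C[R]_A$ and $Z\in\Z(\C)[R]$. A
morphism $\varphi:Z\to A$ in $\C[R]$ is \emph{central} if
$m(\varphi\otimes\id)=m(\id\otimes\varphi)\sigma_A$. The half-braiding makes
$Z\tr(-)$ a module functor and $Z\otimes A$ an $A$-bimodule, and
\begin{equation}\label{eq:central}
  \Nat_{\C}(Z\tr(-),\id_{\M})
  \cong\{\text{central morphisms }Z\to A\}
  \cong\Hom_{A\text{-}A}(Z\otimes A,A).
\end{equation}
Here $\varphi$ corresponds on the right to $m(\varphi\otimes\id)$. On the left
it corresponds to the module transformation with components
\begin{equation}\label{eq:theta}
  Z\otimes M\xrightarrow{\ \sigma_M\ }M\otimes Z
  \xrightarrow{\ \id\otimes\varphi\ }M\otimes A\longrightarrow M.
\end{equation}
Its component at $M=A$ is $m(\varphi\otimes\id)$. This component determines a
module transformation, because every module is a quotient of a free one.

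The functor \eqref{eq:central} takes colimits in $Z$ to limits, so it is
represented by an object $\bbA_{\M}$ of $\Z(\C)[R]$. Let
$\theta^{\M}:\bbA_{\M}\tr(-)\to\id_{\M}$ and $\varphi_A:\bbA_{\M}\to A$ be the
universal elements. The transformations
$\theta^{\M}\circ(\bbA_{\M}\tr\theta^{\M})$ and $\id$ classify an algebra
structure on $\bbA_{\M}$, for which $\varphi_A$ is an algebra morphism.
Centrality of $\varphi_A$ shows that the product and its composite with the
braiding classify the same morphism. So $\bbA_{\M}$ is commutative. For an
algebra $Z$, algebra morphisms $Z\to\bbA_{\M}$ correspond to central algebra
morphisms $Z\to A$. For $R=\kk$ and $\M$ exact, the first term of
\eqref{eq:central} shows that this is the adjoint algebra of
\S\ref{sec:prelim}.

That term depends only on $\M$. So an equivalence $F:\M\to\N$ induces an
algebra isomorphism
\[
  \chi_F:\bbA_{\M}\to\bbA_{\N},
\]
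characterized by
$\theta^{\N}_{F(M)}\circ(\chi_F\tr F(M))=F(\theta^{\M}_M)$ under the module
constraint of $F$. Uniqueness gives $\chi_{FF'}=\chi_F\chi_{F'}$.

\begin{proof}[Proof of Theorem~\ref{thm:A}(a)]
Write $\M=\C[R]_A$ with all $A_s$ simple, and let $\mathbf P$ be a projective
generator of $\Z(\C)$. By \eqref{eq:central},
\begin{equation}\label{eq:bundle}
  \Hom(\mathbf P,\bbA_{\M})=\Hom_{A\text{-}A}(\mathbf P\otimes A,A).
\end{equation}
The bimodule $\mathbf P\otimes A_s$ is the image of $\mathbf P$ under the
surjective tensor functor $\Z(\C)\to\C^*_{\M_s}\simeq{}_{A_s}\C_{A_s}$, so it
is projective. By Lemma~\ref{lem:projective}, \eqref{eq:bundle} is a vector
bundle. Hence $\bbA_{\M}$ is a family.

The base change of $\varphi_A$ is a central algebra morphism, so it classifies
an algebra morphism $\bbA_{\M}\otimes_RR'\to\bbA_{\M[R']}$. Applying
$\Hom(\mathbf P,-)$ gives the base change map of \eqref{eq:bundle}, which is
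invertible by the same lemma. In particular
$(\bbA_{\M})_s\cong\bbA_{\M_s}$, which is Lagrangian by
Theorem~\ref{thm:pointwise}(a).
\end{proof}

\section{Lagrangian algebras in families}
\label{sec:lagrangian}
A \emph{family of Lagrangian algebras} is a family of commutative algebras in
$\Z(\C)[R]$ with Lagrangian fibers. We prove parts (b) and~(c) of
Theorem~\ref{thm:A} by working with modules over such a family.

Let $L$ be a commutative algebra in $\Z(\C)[R]$. Call an $L$-bimodule $X$ in
$\C[R]$ \emph{central} if its left action is $\sigma_X$ followed by its right
action. Every right module has a unique central bimodule structure. This makes
$\C[R]_L$ a monoidal category under $\otimes_L$, and the free module functor
is monoidal. An algebra in $\C[R]_L$, which we call an \emph{$L$-algebra}, is
the same as an algebra $A$ in $\C[R]$ with a central algebra morphism
$L\to A$. For $L$-algebras $A$ and $A'$, the bimodules in $\C[R]_L$ are the
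$A$-$A'$-bimodules in $\C[R]$ that are central over $L$.

\subsection{Modules over a Lagrangian algebra}
In this subsection $R=\kk$, and $L$ is a Lagrangian algebra in $\Z(\C)$. The
underlying equivalence in the next lemma is \cite[Proposition~4.12(2)]{WY25},
and it is the main tool for injectivity in \cite{YS26}. We need its monoidal
structure, so we include the argument, which is the standard one for Hopf
adjunctions \cite[\S6]{BLV11}.

\begin{lemma}\label{lem:bimodules}
There is a finite-dimensional self-injective $\kk$-algebra $B$ such that
$\C_L$ is monoidally equivalent to the category of finite-dimensional
$B$-bimodules.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:pointwise}(b), $L\cong\bbA_{\M}$ with $\M$ indecomposable
exact. Write $\M\simeq B\text{-mod}$. Then $B$ is self-injective, and the
category $\Rex(\M)$ of right exact endofunctors is the monoidal category of
$B$-bimodules. The monoidal functor $\rho:\C\to\Rex(\M)$, $X\mapsto X\tr(-)$,
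has an exact faithful right adjoint $\rho^{\ra}$
\cite[Theorem~3.4]{Shi20}. This adjoint is lax monoidal. Since $\C$ is rigid,
the projection maps
\[
  X\otimes\rho^{\ra}(F)\to\rho^{\ra}(\rho(X)F),\qquad
  \rho^{\ra}(F)\otimes X\to\rho^{\ra}(F\rho(X))
\]
are invertible. For $F=\id$ they give a half-braiding
$L'\otimes X\cong\rho^{\ra}\rho(X)\cong X\otimes L'$ on the algebra
$L'=\rho^{\ra}(\id)$. A morphism $Z\to L'$ respects half-braidings exactly
when its adjunct $Z\tr(-)\to\id$ is a module transformation. So $L'$
represents \eqref{eq:central}, with the same product, and we may identify $L'$
with $L$; compare \cite[\S3]{Shi20}.

Each $Y=\rho^{\ra}(F)$ is an $L$-bimodule. Its left and right actions are the
projection maps from $L\otimes Y$ and $Y\otimes L$ to $\rho^{\ra}\rho(Y)$,
followed by $\rho^{\ra}$ of the counit. Hence $Y$ is central. The monad
$\rho^{\ra}\rho$ is $(-)\otimes L$, so $\rho^{\ra}:\Rex(\M)\to\C_L$ is an
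equivalence by the Barr--Beck theorem. Finally, the constraint
$\rho^{\ra}(F)\otimes_L\rho^{\ra}(F')\to\rho^{\ra}(FF')$ is a projection map
when $F=\rho(X)$. Both sides are right exact in $F$, and every $F$ has a
presentation by objects $\rho(X)$. So the constraint is invertible.
\end{proof}

\begin{lemma}\label{lem:simple-L-algebras}
Call an $L$-algebra simple if it is simple as an algebra in $\C$.
\begin{enumerate}
\item Some simple $L$-algebra is projective as an $L$-module.
\item A simple $L$-algebra which is projective in $\C$ is projective as an
  $L$-module.
\item If $A$ and $A'$ are simple $L$-algebras, then the category of
  $A$-$A'$-bimodules in $\C_L$ is equivalent to $\Vect$. Its simple object is
  an invertible $A$-$A'$-bimodule in $\C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Under Lemma~\ref{lem:bimodules}, an $L$-algebra $A$ becomes a
finite-dimensional $\kk$-algebra with a homomorphism from $B$. Every ideal of
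$A$ in $\C$ is an $L$-submodule, so the two algebras have the same ideals.
Thus the simple $L$-algebras correspond to the algebras $\End_{\kk}(V)$ for
nonzero $B$-modules $V$. As a bimodule, $\End_{\kk}(V)=V\otimes_{\kk}V^*$. If
$V$ is projective, then it is injective, so $V^*$ is a projective right module
and $V\otimes_{\kk}V^*$ is a projective bimodule. Taking $V=B$ proves~(a).

For~(b), the free module $A\otimes L$ is projective in $\C_L$. The unit and
the product of $A$ exhibit $A$ as a direct summand of
$A\otimes A=(A\otimes L)\otimes_LA$ in $\C_L$. So $V\otimes_{\kk}V^*$ is a
direct summand of $N\otimes_B(V\otimes_{\kk}V^*)$ for a projective bimodule
$N$. The latter is a projective left $B$-module. Hence $V$ is projective, and
the previous paragraph applies.

The bimodules in~(c) correspond to ordinary
$\End_{\kk}(V)$-$\End_{\kk}(V')$-bimodules. These are the multiples of the
invertible bimodule $\Hom_{\kk}(V',V)$. Tensor products over $A$ or $A'$ are
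the same in $\C_L$ as in $\C$, so invertibility passes to $\C$.
\end{proof}

\subsection{Local existence}
We return to a general base $R$. For a family $L$ of Lagrangian algebras,
finite projective $L$-modules are closed under $\otimes_L$. Indeed, they are
the direct summands of the modules $X\otimes L$ with $X$ projective in $\C$,
and $(X\otimes L)\otimes_L(X'\otimes L)=X\otimes X'\otimes L$.

\begin{proof}[Proof of Theorem~\ref{thm:A}(b)]
Let $L$ be a family of Lagrangian algebras and $s$ a point. It suffices to
argue \'etale locally near $s$. By Lemma~\ref{lem:simple-L-algebras}(a),
choose a simple $L_s$-algebra $A_0$ which is projective over $L_s$. Denote its
product by $m_0$.

\emph{Lifting the module.} The module $A_0$ is the image of an idempotent
endomorphism of some $P^{\oplus n}\otimes L_s$. By Lemma~\ref{lem:projective}
and~(I), we may assume that there is a finite projective $L$-module $A$ with
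$A_s=A_0$.

\emph{Lifting the product.} For $j\ge1$ put $K^j=\Hom_L(A^{\otimes_Lj},A)$. By
Lemma~\ref{lem:projective}, these are vector bundles that commute with base
change. The associative products on $A$ therefore form a closed subscheme
$\mathsf{Ass}$ of the total space of $K^2$, cut out by the vanishing of the
associator in $K^3$. We claim that $\mathsf{Ass}\to\Spec R$ is smooth at the
point $m_0$.

The spaces $K^j_s$ are the Hochschild cochains of the algebra $A_0$ in
$\C_{L_s}$. The Hochschild complex is obtained by applying
$\Hom_{A_0\text{-}A_0}(-,A_0)$ to the bar resolution of $A_0$ in $\C_{L_s}$.
This functor is exact by Lemma~\ref{lem:simple-L-algebras}(c). So the third
Hochschild cohomology vanishes.

We now apply Gerstenhaber's argument \cite{Ger64}. Let
$R_1\to R_2=R_1/(\epsilon)$ be a surjection of local Artinian $R$-algebras
supported at $s$, with one-dimensional kernel. Let $m_2\in K^2\otimes_RR_2$ be
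an associative product reducing to $m_0$. Choose any lift
$m_1\in K^2\otimes_RR_1$. Its associator is $\epsilon a$ for some
$a\in K^3_s$, and the pentagon relation among associators says that $a$ is a
cocycle. Replacing $m_1$ by $m_1+\epsilon b$ changes $a$ by the coboundary of
$b\in K^2_s$, up to sign. So a suitable $b$ makes the lift associative. The
claim follows from the infinitesimal criterion for smoothness
\cite[17.14.2]{EGA}.

A smooth morphism has an \'etale local section through any given point
\cite[17.16.3]{EGA}. We may thus assume that $A$ carries an associative
product $A\otimes_LA\to A$ with fiber $m_0$ at $s$.

\emph{The unit.} Regard $A$ as an algebra without unit in $\C[R]$. By
Lemma~\ref{lem:open}, after shrinking $\Spec R$ it has a unit and all its
fibers are simple. Let $\varphi:L\to A$ be the $L$-module map that extends the
unit. The product of $A$ is $L$-bilinear and $L$-balanced. So left and right
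multiplication by $\varphi$ are the left and right actions of $L$ on $A$. It
follows that $\varphi$ is an algebra morphism, and that it is central because
the bimodule $A$ is central.

\emph{The comparison.} The family $\M=\C[R]_A$ is exact, and $\varphi$
classifies an algebra morphism $L\to\bbA_{\M}$. By Theorem~\ref{thm:A}(a),
this is a morphism of families whose fibers are morphisms of Lagrangian
algebras. It is invertible on every fiber, and hence invertible.
\end{proof}

\subsection{Local uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:A}(c)]
By Lemma~\ref{lem:presentation}, write $\M=\C[R]_A$ and $\N=\C[R]_{A'}$, where
the fibers of $A$ and $A'$ are simple and projective in $\C$. Put
$L=\bbA_{\M}$, and let $f:L\to\bbA_{\N}$ be an algebra isomorphism. The maps
$\varphi_A$ and $\varphi_{A'}f$ make $A$ and $A'$ into $L$-algebras. Let $\E$
be the category of $A$-$A'$-bimodules in $\C[R]_L$.

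By the Eilenberg--Watts argument, an equivalence $F:\M\to\N$ has the form
$(-)\otimes_AS$ for the bimodule $S=F(A)$. We have
\begin{equation}\label{eq:chi}
  \chi_F=f\quad\Longleftrightarrow\quad S\in\E.
\end{equation}
Indeed, the identity that characterizes $\chi_F$ compares two module
transformations, so it can be tested at $M=A$. There $F(\theta^{\M}_A)$ is the
left action of $L$ on $S$. By \eqref{eq:theta}, $\theta^{\N}_S\circ(f\tr S)$
is $\sigma_S$ followed by the right action.

\emph{The category $\E$.} By Lemmas~\ref{lem:simple-L-algebras}(b)
and~\ref{lem:projective}, $A$ and $A'$ are finite projective $L$-modules.
Hence so is
\[
  \Pi_L=A\otimes_L(P\otimes L)\otimes_LA'\in\E,
\]
and in particular $\Pi_L$ is a family. Since $\Hom_{\E}(\Pi_L,Y)=\omega Y$,
the functor $\omega$ identifies $\E$ with the category of right modules over
$\Gamma=\End(\Pi_L)\cong\omega\Pi_L$. The algebra $\Gamma$ is a vector bundle,
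and all of this commutes with base change. By
Lemma~\ref{lem:simple-L-algebras}(c), every fiber $\Gamma_t$ is a nonzero
matrix algebra.

\emph{Existence.} Fix a point $s$. By~(I), we may assume that a primitive
idempotent of $\Gamma_s$ lifts to $e\in\Gamma$. After shrinking, the vector
bundle $e\Gamma e$ has rank one. Let $S\in\E$ be the image of $e$. It is a
family with $\End(S_t)=\kk$ for all $t$. So every $S_t$ is invertible, by
Lemma~\ref{lem:simple-L-algebras}(c).

The cocontinuous module functor $F=(-)\otimes_AS$ sends the compact projective
generator $P\otimes A$ to $P\otimes S$. Each fiber $P\otimes S_t$ is a
projective generator of $\C_{A'_t}$. By Lemma~\ref{lem:projective},
$P\otimes S$ is finite projective, and the maps
\[
  \Hom_{A'}(P\otimes S,P\otimes A')\otimes_R(P\otimes S)\to P\otimes A',
  \qquad
  \End_A(P\otimes A)\to\End_{A'}(P\otimes S)
\]
are maps of families and of vector bundles, respectively, that commute with
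base change. The first is surjective on all fibers, so $P\otimes S$ is a
generator. The second is bijective on all fibers, so it is bijective.
Therefore $F$ is an equivalence, and $\chi_F=f$ by \eqref{eq:chi}.

\emph{Uniqueness.} No localization is made in this step. It is enough to treat
an autoequivalence $F$ of $\M$ with $\chi_F=\id$. So take $A'=A$ and $f=\id$.
Then $A\in\E$, and the $\Gamma$-module $\omega A$ is a vector bundle whose
fibers are simple. The map $\Gamma^{\mathrm{op}}\to\End_R(\omega A)$ is
bijective on fibers, hence bijective. By Morita theory,
$J\mapsto J\otimes_RA$ is an equivalence from $R$-modules to $\E$. Now
\eqref{eq:chi} gives $F\cong J\otimes_R(-)$ and $F^{-1}\cong J'\otimes_R(-)$
for some $R$-modules $J$ and $J'$. Composing the two shows that
$J\otimes_RJ'\cong R$.
\end{proof}

\section{The moduli space}
\label{sec:moduli}
Let $\mathfrak F$ be a functor from finitely generated commutative
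$\kk$-algebras to sets. A \emph{coarse moduli space} for $\mathfrak F$ is a
scheme $X$ with a natural transformation $\mathfrak F(R)\to X(R)$ that is
bijective for $R=\kk$ and universal among transformations to schemes. The
functors we consider are those of isomorphism classes of families of algebras,
and of equivalence classes of exact families.

\subsection{Stability of commutative algebras}
Let $\B$ be a braided finite tensor category. In this subsection and the next,
$\omega$, $\Lambda$ and $T$ refer to $\B$. Fix $n\ge1$, put $V=\kk^n$, and let
\[
  W_n=\Hom_{\kk}(\Lambda,\End V)\oplus\Hom_{\kk}(T\otimes V\otimes V,V).
\]
The group $\GL(V)$ acts on $W_n$. A scalar $c$ acts by
$(r,\mu)\mapsto(r,c^{-1}\mu)$, and the action is faithful.

Consider the $R$-points $(r,\mu)$ of $W_n$ with the following properties.
First, $r$ is a unital algebra homomorphism, so that it defines a family
$A\in\B[R]$ with $\omega A=V\otimes R$. Second, $\mu$ is $\Lambda$-linear and
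$\Lambda\otimes\Lambda$-balanced, so that by \eqref{eq:T} it defines a
morphism $A\otimes A\to A$. Third, this product is associative and
commutative. No unit is required. The first two conditions are polynomial
equations. The third asks for two maps of vector bundles to vanish, compatibly
with base change. So these points form an invariant closed subscheme
$Y_n\subset W_n$, which carries a tautological family. Two $R$-points define
isomorphic algebras exactly when they differ by an element of
$\GL(V\otimes R)$.

We apply Theorem~\ref{thm:GIT} with the character $\delta=\det^{-1}$.

\begin{proposition}\label{prop:stability}
For a point $y\in Y_n$ with algebra $A$, the following are equivalent.
\begin{enumerate}
\item The point $y$ is stable.
\item The point $y$ is semistable.
\item The algebra $A$ has no nonzero nilpotent ideal.
\item The algebra $A$ has a unit and is exact.
\end{enumerate}
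\end{proposition}
\begin{proof}
A one-parameter subgroup $\lambda$ is a grading $V=\bigoplus_iV_i$, with
$\lambda(t)$ acting on $V_i$ by $t^i$. We have
\[
  \langle\delta,\lambda\rangle=-\sum_ii\dim V_i.
\]
The component $V_i\to V_l$ of $r$ is scaled by $t^{l-i}$, and the component
$T\otimes V_i\otimes V_j\to V_l$ of $\mu$ is scaled by $t^{l-i-j}$. So
$\lambda$ is admissible for $y$ if and only if the subspaces
$\bigoplus_{l\ge i}V_l$ come from subobjects $A_{\ge i}\subset A$ with
$A_{\ge i}A_{\ge j}\subset A_{\ge i+j}$. Here the product of two subobjects is
the image of their tensor product in $A$. This operation is associative, and
it is commutative because $A$ is.

Clearly (a) implies~(b). Suppose that (c) fails. Then there is an ideal
$I\ne0$ with $I^2=0$. Give $\omega I$ degree $1$ and a linear complement
degree $0$. This $\lambda$ is admissible, and
$\langle\delta,\lambda\rangle=-\dim\omega I<0$. So (b) implies~(c).

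Assume (c), and let $\lambda$ be nontrivial and admissible. Let $h$ be the
largest degree that occurs, and put $N=A_{\ge h}\neq0$. If $h>0$, then
$N^2\subset A_{\ge2h}=0$. By commutativity, $N+AN$ is then a two-sided ideal
whose square lies in $N^2+AN^2=0$, contrary to~(c). So all degrees are at most
$0$, and some degree is negative. Hence $\langle\delta,\lambda\rangle>0$,
which is~(a).

Finally, (d) implies (c) by Theorem~\ref{thm:CSZ}. Assume (c), and adjoin a
unit to form $A^+=\unit\oplus A$. A nilpotent ideal of $A^+$ has zero image in
$A^+/A=\unit$, so it lies in $A$ and vanishes. By Theorem~\ref{thm:CSZ}, $A^+$
is a finite product of simple algebras. Its ideal $A$ is the product of some
of the factors, which gives~(d).
\end{proof}

\begin{lemma}\label{lem:invariants}
The algebra $\kk[Y_n]_0$ is finite-dimensional. Hence $\overline Y_n$ is
projective over $\kk$.
\end{lemma}
\begin{proof}
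Let $(r,\mu)$ have a closed orbit. Scaling shows that $(r,0)$ lies in the
orbit, so $\mu=0$. Degenerating along a composition series shows that the
$\Lambda$-module $(V,r)$ is semisimple. There are finitely many semisimple
modules of dimension $n$. So the finitely generated algebra $\kk[Y_n]_0$ has
finitely many points, and Theorem~\ref{thm:GIT}(a) gives both claims.
\end{proof}

\subsection{Simple commutative algebras}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Proposition~\ref{prop:stability} and Lemma~\ref{lem:open}(a), the
tautological family has a unit over $Y_n^{\sst}$. Each of its fibers there is
either simple or a product of two nonzero algebras. By
Lemma~\ref{lem:open}(b) and~(c), the simple fibers define an open and closed
invariant subscheme $U_n\subset Y_n^{\sst}$. By Theorem~\ref{thm:GIT}(b), its
image $X_n$ is open and closed in $\overline Y_n$, and $\pi:U_n\to X_n$ is a
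categorical quotient. The scheme $X_n$ is projective by
Lemma~\ref{lem:invariants}. Since semistable points are stable, the points of
$X_n$ are the orbits in $U_n$. These are the isomorphism classes of simple
commutative algebras of length $n$.

The length is bounded. Indeed, the braiding lifts a simple commutative algebra
$A\in\B$ to a simple commutative algebra in $\Z(\B)$. So
$\FPdim(A)\le\FPdim(\B)$ by Theorem~\ref{thm:pointwise}. Each simple object
has dimension at least $1$, so $n\le\FPdim(\B)$. Thus
$\Com(\B)=\coprod_nX_n$ is projective.

It remains to check the universal property. Let $A$ be a family of simple
commutative algebras over $R$. Zariski locally, a basis of $\omega A$ gives a
morphism to some $U_n$, and a change of basis alters it by the action of
$\GL(V)$. The composites with $\pi$ therefore glue to a morphism
$\Spec R\to\Com(\B)$. It is natural in $R$ and depends only on the isomorphism
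class of $A$. Now take any natural transformation from the moduli functor to a
scheme $S$. On the tautological families it gives morphisms $U_n\to S$, and
these determine it, because every family is locally a pullback of a
tautological one. They are invariant, since the two pullbacks of the
tautological family to $\GL(V)\times U_n$ are isomorphic. So they factor
uniquely through the $X_n$.
\end{proof}

\subsection{Exact module categories}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(a) Take $\B=\Z(\C)$. In a family $A$, the multiplicity of a simple object in
$A_s$ is the rank of a vector bundle $\Hom(P',A)$, where $P'$ is its
projective cover. So $\FPdim(A_s)$ is locally constant. The Lagrangian
algebras thus form an open and closed subscheme
\[
  \bbX_{\C}\subset\Com(\Z(\C)).
\]
It is projective, and it is a coarse moduli space for the functor
$\mathfrak L$ of families of Lagrangian algebras, by the proof of
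Theorem~\ref{thm:C}.

Let $\mathfrak M$ be the functor of exact families. By Theorem~\ref{thm:A},
the adjoint algebra is a natural transformation $\mathfrak M\to\mathfrak L$
which is locally surjective and locally injective in the \'etale topology. So
it induces an isomorphism of the associated \'etale sheaves. Schemes are
\'etale sheaves, so transformations from $\mathfrak M$ to a scheme correspond
bijectively to transformations from $\mathfrak L$. Also
$\mathfrak M(\kk)\to\mathfrak L(\kk)$ is bijective, because \'etale covers of
$\Spec\kk$ have sections. Hence $\bbX_{\C}$ is a coarse moduli space for
$\mathfrak M$.

(b) Let $U\subset\coprod_nU_n$ be the preimage of $\bbX_{\C}$, with
tautological family $L$. By Theorem~\ref{thm:GIT}(b), a subset of $\bbX_{\C}$
is closed, or open, if its preimage in $U$ is.

Each $L_y$ is commutative and simple, so it is a simple right module over
itself. Since $L_y^*$ has the same length in $\Z(\C)$, any nonzero module map
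$L_y\to L_y^*$ is invertible. Moreover,
\[
  \Hom_{L_y}(L_y,L_y^*)\cong\Hom_{\Z(\C)}(\unit,L_y^*)
  \cong\Hom_{\Z(\C)}(L_y,\unit).
\]
By Theorem~\ref{thm:pointwise}(c), the unimodular locus is where this space is
nonzero. The space $\Hom_{\Lambda}(\omega L_y,\omega\unit)$ is the kernel of a
matrix that depends algebraically on $y$. So the locus is closed.

Fiber functors correspond to the module categories whose underlying category
is $\Vect$ \cite[\S7.4]{EGNO15}. By Theorem~\ref{thm:A}(b), on an \'etale
cover of $U$ the family $L$ is the adjoint algebra of an exact family $\M$.
With $\Gamma$ as in Definition~\ref{def:family}, we have $\M_t\simeq\Vect$ if
and only if $\Gamma_t$ is simple. This is an open condition by
Lemma~\ref{lem:open}(b) for the category $\Vect$, and \'etale maps are open.
\end{proof}

\section{The Brauer--Picard action}
\label{sec:BrPic}
We now combine projectivity with the description of orbits and stabilizers in
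\cite{YS26}, which we first recall.

\begin{theorem}[{\cite[Theorems~B and~C, Proposition~5.15]{YS26}}]
\label{thm:orbits}
There is an isomorphism $\BrPic(\C)\cong\Aut^{\br}_{\otimes}(\Z(\C))$ for
which $\M\mapsto\bbA_{\M}$ is equivariant. Two indecomposable exact module
categories lie in the same orbit if and only if their dual categories are
tensor equivalent. For $\D=\C^*_{\M}$, the equivalence $\Z(\C)\simeq\Z(\D)$
identifies the stabilizer of $\M$ with the image $\Out_{\otimes}(\D)$ of
$\Aut_{\otimes}(\D)$ in $\Aut^{\br}_{\otimes}(\Z(\D))$. \qed
\end{theorem}

\subsection{Borel subgroups}
For a braided finite tensor category $\B$, the algebraic structure on
$\Aut^{\br}_{\otimes}(\B)$ is defined as follows
\cite[Proposition~3.1]{DEN18}. Let $G_1$ be the group of pairs $(\alpha,J)$,
where $\alpha\in\Aut(\Lambda)$ and $J\in\GL(T)$ is $\alpha$-semilinear for all
three actions of $\Lambda$ and respects the associator and the braiding. This
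is a (reduced) affine algebraic group. The pair $(\alpha,J)$ gives the
autoequivalence $(V,r)\mapsto(V,r\alpha^{-1})$, with tensor structure induced
by $J^{-1}$. Then $\Aut^{\br}_{\otimes}(\B)=G_1/G_0$, where $G_0$ is the
closed normal subgroup of pairs that come from units of $\Lambda$. The
construction depends only on the braided equivalence class of $\B$.

\begin{lemma}\label{lem:action}
The action of $\Aut^{\br}_{\otimes}(\B)$ on isomorphism classes of simple
commutative algebras is an algebraic action on $\Com(\B)_{\red}$.
\end{lemma}
\begin{proof}
The group $G_1$ acts linearly on $W_n$ by
\[
  (\alpha,J)\cdot(r,\mu)=\bigl(r\alpha^{-1},\ \mu\circ(J^{-1}\otimes\id\otimes\id)\bigr),
\]
and this action commutes with $\GL(V)$. On $Y_n$ it sends an algebra to its
image under the corresponding autoequivalence. Each such autoequivalence
extends to $\B[R]$, so each point of $G_1$ preserves the subscheme $Y_n$. As
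$G_1$ is reduced, it acts on $Y_n$. It therefore acts rationally on the graded
algebra $\bigoplus_j\kk[Y_n]_j$, and so algebraically on $\overline Y_n$. It
preserves $X_n$. The subgroup $G_0$ fixes every point, so it acts trivially on
the reduced scheme. The action thus descends to $G_1/G_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Part~(a) follows from Lemma~\ref{lem:action} for $\B=\Z(\C)$ and
Theorem~\ref{thm:orbits}, since autoequivalences preserve Frobenius--Perron
dimensions.

For~(b), let $H$ be a Borel subgroup of $\BrPic(\C)$, and let $O$ be the orbit
of the regular module category. By Theorem~\ref{thm:B}, the closure
$\overline O$ is nonempty and projective. The connected solvable group $H$
acts on it, so there is a fixed point $[\N]\in\overline O$ by Borel's theorem
\cite[Theorem~10.4]{Bor91}. Put $\D=\C^*_{\N}$. By Theorem~\ref{thm:orbits},
the isomorphism of algebraic groups $\BrPic(\C)\cong\BrPic(\D)$ carries $H$
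into $\Out_{\otimes}(\D)$.

If $\C$ is unimodular, then so is every point of $O$, since its dual category
is equivalent to $\C$. By Theorem~\ref{thm:B}(b), the same holds on
$\overline O$. So $\D$ is unimodular.
\end{proof}

Every element of a connected affine algebraic group is conjugate into a given
Borel subgroup \cite[\S11]{Bor91}. This gives the consequence stated after
Theorem~\ref{thm:D}.

\subsection{The boundary of the Picard group}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Put $G=\Aut^{\br}_{\otimes}(\B)$. Factorizability gives
$\Z(\B)\simeq\B\boxtimes\overline{\B}$, where $\overline{\B}$ has the reverse
braiding. The map $G\to\Aut^{\br}_{\otimes}(\Z(\B))$,
$a\mapsto a\boxtimes\id$, is a morphism of algebraic groups, because it is
induced by $(\alpha,J)\mapsto(\alpha\otimes\id,J\otimes\id)$. By
\cite[Corollary~6.3 and the proof of Proposition~6.5]{YS26}, it is injective,
and its image is the subgroup $\Pic(\B)$ of $\BrPic(\B)$. The class of an
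invertible module category $\M$ sends the regular module category to $\M$. So
the subset $\Pic(\B)\subset\bbX_{\B}$ is a $G$-orbit, and the orbit map is
injective on points.

Hence $\Pic(\B)$ is locally closed. With its reduced structure, it is the
quotient of $G$ by a finite group scheme. It is therefore affine of pure
dimension $d$. Its closure is projective by Theorem~\ref{thm:B}, and $d>0$, so
the boundary is nonempty. The complement of a dense affine open subset of a
projective variety has pure codimension one \cite[21.12.7]{EGA}. This proves
the first assertion.

Under the stated conditions on $q$, the category $\Rep(u_q(\fg))$ is
factorizable, and the identity component of $G$ is the adjoint group of $\fg$
\cite[\S2.3 and Proposition~5.2]{DEN18}. So $d=\dim\fg$.
\end{proof}

\end{document}
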